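\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S\arabic{lemma}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\env}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\de}{\,\mathrm{d}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\title{The conditional $K$ function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The partial $K$ function adjusts the association between two types of points for the linear effect of the other types. It can report an interaction between conditionally independent types, and it was introduced without a null resampling method. We construct a resampling test of conditional independence itself. One type follows a pairwise interaction model with unknown interaction functions of bounded variation, and the other types need no model. We redraw the first type uniformly among the patterns that have the same finely binned $K$ functions with itself and with the covariate types. This gives null envelopes for any summary statistic, with an explicit finite sample error bound, and a conditional $K$ function that converges to $\pi r^2$ exactly when there is no direct interaction. Our main result is that, under spatial mixing, the test attains the semiparametric power envelope, although it conditions on more statistics than there are points. In a window of area $n$ this holds with $n^{1+o(1)}$ bins, and the exponent is sharp. We also give a sampler that uses no model parameters, keeps the error bound, comes arbitrarily close to the envelope, and runs in time $n^{1+o(1)}$.
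\end{abstract}

\section{Introduction}

Two species in a forest may be found together because one affects the other, or because both respond to a third. A basic aim in analysing a multitype point pattern is to tell these explanations apart. For types $X$ and $Y$, and covariate types $Z=(Z_1,\ldots,Z_q)$, we would like to test whether $X$ and $Y$ are conditionally independent given $Z$, and to see at which distances this fails.

\citet{grainger} approach this question with the partial $K$ function, which subtracts from the cross $K$ function the part that is linearly predictable from $Z$. They point out two gaps. The statistic can be non-null under conditional independence, and they have no reliable envelopes for it. In their account, an ideal resampling method would remove the direct link between $X$ and $Y$ and preserve all other second-order structure. The methods they tried do not, and gave rejection rates of around 40\% at a nominal 5\%.

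We close both gaps by preserving that structure exactly. Keeping $Y$ and $Z$ fixed, we redraw $X$ uniformly among the patterns with the same number of points and the same binned estimates of $K_{XX},K_{XZ_1},\ldots,K_{XZ_q}$. Informally, the \emph{conditional $K$ function} is
\[
\widehat K_{XY\mid Z}(r)=\pi r^2+\widehat K_{XY}(r)-\left[\begin{array}{l}\text{average of $\widehat K_{XY}(r)$ over all patterns of type $X$}\\ \text{that reproduce the other $K$ functions}\end{array}\right].
\]
Conditioning on a sufficient statistic is a classical idea. The difficulty is power. If an interaction function jumps at an unknown distance, as in the Strauss model, then our guarantee for arbitrary test statistics calls for more bins than points. Most observed distances then sit alone in their bins, and in a dense pattern they outnumber the coordinates of the points. One might expect so many constraints to freeze the pattern. We show that, asymptotically, they cost no power at all.

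Our results come in four parts. First, the resampling gives envelopes with a finite sample guarantee, whatever the law of $(Y,Z)$ and the strength of the interactions (Theorem~\ref{thm:valid}). Second, the conditional $K$ function detects direct interaction and nothing else (Theorem~\ref{thm:detect}). Third, and most importantly, the test is asymptotically most powerful with $n^{1+o(1)}$ bins, and this exponent cannot be raised (Theorems~\ref{thm:eff} and~\ref{thm:sharp}). Finally, a sampler that runs in nearly linear time is equally valid and as close to efficient as we wish (Theorem~\ref{thm:sweep}).

\section{Background}

\subsection{Point processes}

Let $X,Y,Z_1,\ldots,Z_q$ be jointly simple point processes in the plane, where $q\ge0$. We identify each with its set of points. We assume a known upper bound on the range of interaction, and take it as the unit of length. Let $W$ be a bounded window, and suppose that all points within distance one of $W$ are observed. We call $\env=(Y,Z,X\setminus W)$ the \emph{environment}.

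For a finite pattern $\omega\subset W$ we list the distances of at most one that involve its points. The list $D_Y(\omega)$ holds those from $\omega$ to $Y$, and $D_l(\omega)$ holds those from $\omega$ to $Z_l$, for $1\le l\le q$. The list $D_0(\omega)$ holds those between unordered pairs in $\omega$, and those from $\omega$ to $X\setminus W$. Put
\[
S_\psi(\omega)=\sum_{r\in D_Y(\omega)}\psi(r).
\]
When a function of $\omega$ is evaluated at $X$, we mean its value at $X\cap W$.

\begin{assumption}[Pairwise interaction]\label{as:model}
Given $\env$, the pattern $X\cap W$ has a density with respect to the unit rate Poisson process on $W$ that is proportional to
\begin{equation}\label{eq:model}
\beta^{|\omega|}\exp\{S_\psi(\omega)\}\prod_{l=0}^q\ \prod_{r\in D_l(\omega)}e_l(r).
\end{equation}
Here $\beta>0$, the functions $\psi:[0,1]\to\mathbb R$ and $e_l:[0,1]\to[0,\infty)$ have bounded variation, and $e_0\le1$.
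\end{assumption}

All of $\beta,\psi,e_0,\ldots,e_q$ are unknown, and the $e_l$ may have jumps and hard cores. We set $e_l(r)=1$ and $\psi(r)=0$ for $r>1$. The null hypothesis is $\psi=0$, under which $X\cap W$ is independent of $Y$ given $Z$ and $X\setminus W$. Some model is to be expected here, since conditional independence of continuous variables cannot be tested without assumptions \citep{shah}.

Let $M\ge1$ bound each $e_l$ and its total variation. Let $N_Y(x)$ and $N_Z(x)$ count the points of $Y$ and of $Z$ within distance two of $x$, and put
\[
a(x)=\beta M^{N_Z(x)}\exp\{\|\psi\|_\infty N_Y(x)\}.
\]
This bounds the Papangelou conditional intensity of $X$ throughout the unit disc around $x$.

\subsection{Summary statistics}

Let $J$ be a power of two. We use the bins $I_j=\{r>0:(j-1)/J<r^2\le j/J\}$, for $1\le j\le J$, which correspond to annuli of area $\pi/J$. The statistic $T(\omega)$ consists of $|\omega|$ and the number of entries of $D_l(\omega)$ in $I_j$, for all $0\le l\le q$ and all $j$. Up to normalisation, it records the empirical functions $K_{XX}$ and $K_{XZ_l}$ at the radii $\sqrt{j/J}$. We write $S_r$ for $S_\psi$ when $\psi$ is the indicator of $[0,r]$. Up to normalisation, this is the empirical $K_{XY}(r)$.

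\subsection{Growing windows}

For asymptotic statements, $W=[0,\sqrt n]^2$ and $J=J_n$.

\begin{assumption}[Homogeneity and isolated points]\label{as:hom}
The following hold.
\begin{enumerate}
\item The process $(X,Y,Z)$ is stationary and mixing in the sense of ergodic theory. Assumption~\ref{as:model} holds in every bounded window with the same parameters.
\item The variables $a(0)$, $N_Y(0)$ and $N_Z(0)$ have finite moments of all orders.
\item With positive probability, $[-3,3]^2$ contains no point of $Y\cup Z$. For each of the types $Y,Z_1,\ldots,Z_q$, with positive probability it contains exactly one point of $Y\cup Z$, which is of that type and lies in $[-1,1]^2$.
\end{enumerate}
\end{assumption}

To study power we perturb a null law $\PP$, and $\psi$ then denotes the direction of the perturbation. Let $h=(\psi,b)$ and $b=(b_*,b_0,\ldots,b_q)$, where $b_*$ is a number and $\psi$ and the $b_l$ are bounded measurable functions. Put
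\[
F_h(\omega)=S_\psi(\omega)+b_*|\omega|+\sum_{l=0}^q\ \sum_{r\in D_l(\omega)}b_l(r).
\]
Under $\PP_{n,h}$, the environment keeps its law, and the conditional density of $X\cap W$ is multiplied by $\exp(F_h/\sqrt n)$ and renormalised. We call $h$ \emph{admissible} if $b_0\le0$ or $\sup e_0<1$. The perturbed $e_0$ is then at most one for large $n$.

\begin{assumption}[Strong spatial mixing]\label{as:mix}
There are $C,c>0$ such that the following holds for almost all $(Y,Z)$. Let $\Lambda$ be a rectangle and $\Delta$ a square of side three. If two configurations of $X$ outside $\Lambda$ agree within distance $\rho$ of $\Delta$, then the two conditional laws of $X\cap\Lambda\cap\Delta$ under $\PP$ differ by at most $Ce^{-c\rho}$ in total variation. For each admissible $h$, with probability tending to one, the same holds for all $\Lambda\subset W$ under all the laws $\PP_{n,\theta h}$, $0\le\theta\le1$.
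\end{assumption}

This assumption is used only for the results on local power. Section~\ref{sec:examples} gives a sufficient condition.

\section{Conditional $K$ function}

\subsection{Comparison to earlier methods}

Partial spectra for point processes \citep{eckardt,grainger} need no model, but they address a linear hypothesis. Random shifts \citep{mrkvicka} address unconditional independence. Direct interactions can be studied by fitting Gibbs models with finitely many interaction parameters \citep{billiot,rajala}, in which case the shapes of the interaction functions, or the positions of their steps, must be specified.

Simulating patterns that match observed summary functions is called reconstruction \citep{tscheschel,wiegand}, and \citet{brochard} relate it to microcanonical models. Ecologists use such patterns as null models. Our resampling law is an exact form of this idea. We know of no earlier result on the level or power of the resulting tests.

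In general statistics, resampling given a sufficient statistic is called co-sufficient sampling. \citet{barber} review it and explain how it can lose all power. Its power for conditional independence testing in regression models is studied by \citet{wang} and \citet{xie}, and \citet{kim} analyse binning for independent observations. Classical conditional limit theorems, such as those of \citet{holst}, keep the number of constraints fixed. These results do not cover a dependent pattern with more constraints than points.

\subsection{Definition and null envelopes}

Let $\PP^*$ be the law of a unit rate Poisson process $\omega$ on $W$ conditioned on $T(\omega)=T(X)$, with $\env$ held fixed. It involves no unknown parameter. Writing $\E^*$ for its expectation, and $\hat\lambda_X,\hat\lambda_Y$ for the empirical intensities, we define
\[
\widehat C(r)=\frac{S_r(X)-\E^*S_r}{|W|},\qquad
\widehat K_{XY\mid Z}(r)=\pi r^2+\frac{\widehat C(r)}{\hat\lambda_X\hat\lambda_Y},\qquad 0\le r\le1 .
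\]
Let $X^0=X\cap W$, and draw $X^1,\ldots,X^B$ independently from $\PP^*$. A \emph{rank test} orders these $B+1$ patterns by any rule that treats them symmetrically, breaking ties at random. It rejects if $X^0$ is among the top $\alpha(B+1)$, which we take to be an integer. Examples are the global envelope tests of \citet{myllymaki}, applied to the conditional $K$ function or to the partial $K$ function.

\begin{theorem}[Finite sample validity]\label{thm:valid}
Let Assumption~\ref{as:model} hold with $\psi=0$. Put
\[
\delta=\frac{\pi M}{J}\Big\{\int_Wa(x)^2\de x+\sum_za(z)\Big\},
\]
where the sum is over the points of $Z$ and $X\setminus W$ within distance one of $W$. Then every rank test satisfies $|\PP(\mathrm{reject}\mid\env)-\alpha|\le\delta$. If each $e_l$ is constant on the bins, the level is exactly $\alpha$.
\end{theorem}
\begin{proof} See Section~\ref{pf:valid}. \end{proof}

Under Assumption~\ref{as:hom} we have $\E\delta=O(n/J)$.

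\begin{theorem}[Detection of direct interaction]\label{thm:detect}
Let Assumptions~\ref{as:model} and~\ref{as:hom} hold, and let $n/J\to0$. If $\psi=0$, then $\sup_r|\widehat C(r)|\to0$ in probability. If $\psi$ is not almost everywhere zero, there is $c>0$ such that, with probability tending to one,
\[
\sup_r|\widehat C(r)|\ge c\qquad\text{and}\qquad\PP^*\{S_\psi\ge S_\psi(X)\}\le e^{-cn}.
\]
\end{theorem}
\begin{proof} See Section~\ref{pf:detect}. \end{proof}

Neither theorem requires uniqueness of the Gibbs measure or a rate of decay of correlations.

\subsection{Efficiency}

\begin{proposition}[Efficient information]\label{prop:info}
Let $\PP$ be a null law satisfying Assumptions~\ref{as:model}--\ref{as:mix}. Then $V(h)=\lim n^{-1}\E\var\{F_h(X)\mid\env\}$ exists for every $h$. If $\psi$ is not almost everywhere zero, then
\[
\sigma^2=\inf_bV(\psi,b)>0 .
\]
\end{proposition}
\begin{proof} See Section~\ref{pf:info}. \end{proof}

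Thus $\sigma^2$ is the variance of the score for the interaction with $Y$, after projecting out the scores for all the nuisance functions. Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$. We choose the number of bins so that
\begin{equation}\label{eq:res}
n/J\to0,\qquad \log J/\log n\to1 .
\end{equation}

\begin{theorem}[Conditioning costs no power]\label{thm:eff}
Let $\PP$ be a null law satisfying Assumptions~\ref{as:model}--\ref{as:mix}, and let \eqref{eq:res} hold. Let $\psi$ have bounded variation and not be almost everywhere zero, and let $t\ge0$.
\begin{enumerate}
\item[(a)] Under $\PP_{n,(t\psi,0)}$, we have $n^{-1/2}\{S_\psi(X)-\E^*S_\psi\}\Rightarrow N(t\sigma^2,\sigma^2)$ and
\[
n^{-1/2}\{S_\psi(X)-S_\psi(X^k)\}_{1\le k\le B}\Rightarrow(t\sigma^2+\sigma G_0-\sigma G_k)_{1\le k\le B},
\]
where the $G_k$ are independent standard normal variables. Hence the power of the rank test based on $S_\psi$ tends to $\Phi(t\sigma-z_\alpha)$ as $n\to\infty$ and then $B\to\infty$.
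\item[(b)] Take any sequence of tests whose rejection probability tends to $\alpha$ under $\PP_{n,(0,b)}$, whenever $(0,b)$ is admissible and the $b_l$ are polynomials. Its power under $\PP_{n,(t\psi,0)}$ has upper limit at most $\Phi(t\sigma-z_\alpha)$. If $\sup e_0<1$, it suffices that the null rejection probabilities have upper limit at most $\alpha$.
\end{enumerate}
\end{theorem}
\begin{proof} See Section~\ref{pf:eff}. \end{proof}

The competitors in (b) may use knowledge of $\PP$, and need only be valid asymptotically under smooth perturbations of it. The rank test matches them without estimating anything. The reason is that $T$ records which distances occur, but not which of them meet at a point. With polynomially finer bins, that information can be recovered by trilateration.

\begin{theorem}[The resolution is sharp]\label{thm:sharp}
Under $\PP$, let $X$, $Y$ and $Z=Z_1$ be independent unit rate Poisson processes. Take $\psi=1$ on $[0,1]$, and let $t>0$. Suppose that $J\ge n^{1+\gamma}$ for some $\gamma>0$. If tests $\varphi_n$ satisfy $\E(\varphi_n\mid T,\env)\le\alpha$, as all rank tests do, then their power under $\PP_{n,(t\psi,0)}$ has upper limit strictly less than $\Phi(t\sigma-z_\alpha)$.
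\end{theorem}
\begin{proof} See Section~\ref{pf:sharp}. \end{proof}

This also explains why Theorem~\ref{thm:valid} has an error term. Suppose that a test has level exactly $\alpha$, given $\env$, for all interaction functions of bounded variation. By completeness of exponential families \citep[Section~4.3]{lehmann}, it has level $\alpha$ given $(T,\env)$ for every $J$. It is therefore inefficient in the setting of Theorem~\ref{thm:sharp}.

\subsection{Some examples}\label{sec:examples}

Let $\zeta(x)=\beta\prod_{l\ge1}\prod_{z\in Z_l}e_l(|x-z|)$ be the activity of $X$ given $Z$. The following is a condition of Dobrushin type.

\begin{proposition}[A condition for spatial mixing]\label{prop:dob}
Under Assumptions~\ref{as:model} and~\ref{as:hom}, a null law satisfies Assumption~\ref{as:mix} if there is $\kappa<1$ such that, almost surely,
\[
\sup_x\int\{1-e_0(|x-x'|)\}\zeta(x')\de x'\le\kappa .
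\]
\end{proposition}
\begin{proof} See Section~\ref{pf:dob}. \end{proof}

This covers Strauss and hard core processes of moderate activity. It also covers $e_0=1$, however strong the dependence on $Z$.

For example, let $Z$ be Poisson with intensity $\lambda$, and let $f\ge-1$ be a smooth non-zero radial function supported in the unit disc. Given $Z$, let $X$ and $Y$ be independent Poisson processes with intensity $\beta\prod_{z\in Z}\{1+f(x-z)\}$. All our assumptions hold, so $\widehat K_{XY\mid Z}(r)\to\pi r^2$. The pair correlation functions are $g_{XZ}=g_{YZ}=1+f$ and $g_{XY}=e^u$, where $u=\lambda f*f$. Linear prediction from $Z$ removes only the term $u$, so the partial $K$ function equals
\[
\pi r^2+\int_{|x|\le r}\{e^{u(x)}-1-u(x)\}\de x>\pi r^2,\qquad r>0 .
\]
Even a perfectly calibrated test of zero partial association would report an interaction here.

\subsection{Limitations}

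Our null hypothesis is conditional independence within \eqref{eq:model}, and we do not provide a test of zero partial spectrum. The model excludes unobserved confounders and interactions of higher order. It also excludes Neyman--Scott offspring of $Z$, whose intensity is additive in $Z$ and for which the linear adjustment is already correct. Under \eqref{eq:res} the bound $\delta$ decays slowly: with $J$ of order $n\log^kn$, it is of order $\log^{-k}n$.

\section{Resampling}\label{sec:sweep}

It is not clear how to draw from $\PP^*$ quickly, and we now show that this is unnecessary. Isolated pairs of points serve as a store of distances. Each part of the pattern in turn deposits its distances in the store and is rebuilt from distances found there. The store plays the role of the demon of \citet{creutz}, and \citet{morsli} use isolated points in a related way to estimate an activity. Fix $\varepsilon\in(0,1/2)$ and integers $L\ge3$ and $R\ge1$.

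\subsection{Cells and blocks}

A \emph{site} is a square of the lattice $6\mathbb Z^2$. Its \emph{core} is the concentric square of side four. A site with no point of $X$ outside its core is a \emph{cell} in the following cases.
\begin{itemize}
\item Type $l$, for $1\le l\le q$: the site has one point of $X$ and one point of $Y\cup Z$. The latter belongs to $Z_l$ and lies in the concentric square of side two.
\item Type $0$: the site has two points of $X$ and none of $Y\cup Z$.
\item Type $*$: the site has at most one point of $X$ and none of $Y\cup Z$.
\end{itemize}
Cells of type $Y$ are defined like those of type $l\ge1$, and are used only in proofs.

A cell of type $l\ge0$ contains a single distance. Its \emph{label} is $(l,j)$ if this distance lies in $I_j$, and is the \emph{blank} of type $l$ if it exceeds one. A cell of type $*$ has label $(*,1)$ if occupied, and the blank of type $*$ otherwise. From now on $j$ denotes a general label. Let $v_j$ be its probability when the points of $X$ in the core form a unit rate Poisson process, conditioned on the type of the cell. For distance labels $\pi/(64J)\le v_j\le\pi/(16J)$, and for the other labels $v_j\ge1/17$.

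We use only the cells inside the strip $[0,\varepsilon\sqrt n]\times[0,\sqrt n]$. A \emph{tile} is a square of $L\mathbb Z^2$ inside the rest of $W$, and its \emph{block} is the concentric square of side $L-2$. A block is \emph{active} if it holds at most $R$ points of $X$, and the remaining points of all types in its tile number at most $R$ and are at least $1/R$ apart.

The content $\omega$ of an active block carries exactly $2R^2$ labels of each type. There is one distance label for each entry of $D_l(\omega)$, computed with the block as the window, and one label $(*,1)$ for each point. The rest are blanks. Let $\tau_j(\omega)$ be the number of copies of the label $j$.

\subsection{The sweep}

Write $(A)_k=A(A-1)\cdots(A-k+1)$. One \emph{sweep} has three steps.
\begin{enumerate}
\item For each type $l\in\{*,0,\ldots,q\}$, let $m_l$ be half the number of cells of that type. Select a $\mathrm{Poisson}(m_l)$ number of them, in lexicographic order. If there are too few, stop and return the input. Otherwise let the \emph{pool} $\Pi$ be the vector of label counts of the selected cells.
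\item Visit the active blocks in uniformly random order. At a block with content $\omega$, set $A=\Pi+\tau(\omega)$. Replace $\omega$ by a pattern $\omega'$ whose density, with respect to the unit rate Poisson process on the block, is proportional to
\begin{equation}\label{eq:update}
1\{|\omega'|\le R\}\prod_j(A_j)_{\tau_j(\omega')}\,v_j^{-\tau_j(\omega')}.
\end{equation}
Then set $\Pi=A-\tau(\omega')$.
\item Deal the labels in the pool uniformly at random to the selected cells of the matching type. Redraw the points of $X$ in each of these cores uniformly, given the label.
\end{enumerate}
Following \citet{besag}, we apply one sweep to the data to obtain a \emph{hub}. We then apply $B$ independent sweeps to the hub to obtain $X^1,\ldots,X^B$.

\begin{theorem}[Fast resampling]\label{thm:sweep}
For all $\varepsilon,L,R$, these resamples have the same value of $T$ as the data, and Theorem~\ref{thm:valid} holds for them. In the setting of Theorem~\ref{thm:eff}, fix $B$ and $\eta>0$. There are $\varepsilon,L,R$, not depending on $n$, such that for large $n$ the power of the rank test based on $S_\psi$ is within $\eta$ of its power under exact sampling from $\PP^*$. With probability tending to one, each sweep takes $n^{1+o(1)}$ arithmetic operations and random draws.
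\end{theorem}
\begin{proof} See Section~\ref{pf:eff}. \end{proof}

\section{Discussion}

When $X$ has pairwise interactions, matching the other $K$ functions accounts for the covariate types in full, including their non-linear effects. At the resolution \eqref{eq:res}, the same resamples are valid for all interaction functions of bounded variation and give an efficient test in every direction $\psi$. The case $q=0$ is an efficient test of independence that needs no shifts.

The sweep shows that this can be done without a bound on a mixing time. However, its constants grow quickly with $L$ and $R$, and cells are rare in dense patterns. We have not studied its performance on data. Any other kernel that is reversible with respect to $\PP^*$ inherits Theorem~\ref{thm:valid}, so there is room to design practical samplers. Efficiency at phase transitions, or with a growing number of types, remains open.

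\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\begin{center}\Large Supplementary material\end{center}

\section{Table of notation}

\begin{tabular}{ll}
$e_l^-$ & The step function equal on each bin to the infimum of $e_l$ there.\\
$\PP^-$ & The law with $e_l^-$ in place of $e_l$ in \eqref{eq:model}, and the same law of $\env$.\\
$F_h^\Lambda$ & The statistic $F_h$ with $\Lambda$ as the window.\\
$\bar F_h$ & $n^{-1/2}[F_h-\E\{F_h(X)\mid\env\}]$, centred under the null law $\PP$.\\
$\|b\|^2$ & $b_*^2+\sum_l\int_0^1b_l(r)^2e_l(r)\,r\de r$.\\
$\|b\|_-^2$ & The same with $e_l^-$ in place of $e_l$.\\
$\F$ & The information in $\env$, the active blocks, the cells in the strip and their\\
& types, and the points of $X$ outside these blocks and cells.\\
$\omega_1,\ldots,\omega_N$ & The contents of the active blocks, where $N\le n$.\\
$\mu_i$, $\mu_i^-$ & The law of $\omega_i$ given $\F$, under $\PP$ and under $\PP^-$.
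\end{tabular}

\medskip
Distinct blocks and cores do not interact. Whether a block is active, and the type of a cell, depend on its content only through the number of points. Hence the contents are independent given $\F$, and each has its Gibbs law restricted to the permitted numbers of points. For a quadratic form $V$, we write $V[\cdot,\cdot]$ for the associated bilinear form.

\section{Theory}

\subsection{Proof of Theorem~\ref{thm:valid}}\label{pf:valid}

For now let $\psi$ be arbitrary. Given $\env$, the law $\PP^-$ has density $w/\E(w\mid\env)$ with respect to $\PP$, where
\[
w=\prod_l\prod_{r\in D_l(X)}\frac{e_l^-(r)}{e_l(r)}\in[0,1].
\]
We bound the intensities of $X$ given $\env$ by the Georgii--Nguyen--Zessin formula. If $z$ is a point of $Z_l$, or of $X\setminus W$ when $l=0$, and $|x-z|\le1$, then the intensity at $x$ is at most $a(z)e_l(|x-z|)$. If $|x-x'|\le1$, the second-order intensity is at most $a(x)^2e_0(|x-x'|)$. Also $\int(e_l-e_l^-)(|x|)\de x\le\pi M/J$. Therefore
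\[
1-\E(w\mid\env)\le\E\Big[\sum_l\sum_{r\in D_l(X)}\Big\{1-\frac{e_l^-(r)}{e_l(r)}\Big\}\Bigm|\env\Big]\le\delta .
\]
It follows that
\begin{equation}\label{eq:tv}
d_{\rm TV}\{\PP(\cdot\mid\env),\PP^-(\cdot\mid\env)\}\le\delta,\qquad(1-\delta)\,\PP^-(\cdot\mid\env)\le\PP(\cdot\mid\env).
\end{equation}
If $\psi=0$, the density of $\PP^-$ with respect to the Poisson process is a function of $T$. So $\PP^*$ is the law of $X^0$ given $(T,\env)$ under $\PP^-$. The patterns $X^0,\ldots,X^B$ are then exchangeable, and the test has level $\alpha$ under $\PP^-$. Now apply \eqref{eq:tv}. For step functions $\PP^-=\PP$. \qed

\medskip
Under Assumption~\ref{as:hom}, with $n/J\to0$, the laws $\PP$ and $\PP^-$ merge in total variation. We shall pass statements that hold in probability from one to the other without comment.

\subsection{Proof of Theorem~\ref{thm:detect}}\label{pf:detect}

Let $\psi=0$. By the ergodic theorem, $S_r(X)/n$ converges in $L^1$ to a constant $s(r)$. This is continuous in $r$, because $X$ has an intensity function given $(Y,Z)$. When $\delta\le1/2$, \eqref{eq:tv} gives
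\[
\E^-\{|\E^*S_r/n-s(r)|\mid\env\}\le2\,\E\{|S_r(X)/n-s(r)|\mid\env\}.
\]
So $\E^*S_r/n\to s(r)$ in probability. Both functions are monotone in $r$, so both converge uniformly.

Now let $\psi$ be non-zero. A site is a cell of any given type with positive probability. This follows from Assumption~\ref{as:hom} and from \eqref{eq:model} applied in the site, since distances above one have weight one. By the ergodic theorem, cells of each type have positive density. In particular, $W$ contains at least $c_1n$ cells of type $Y$ with probability tending to one, for some $c_1>0$.

Let $Q$ give $(T,\env)$ the same law as $\PP^-$ does, and give $X^0$ the conditional law $\PP^*$. The likelihood ratio is
\[
\mathcal L=\frac{\mathrm d\PP^-}{\mathrm dQ}=\frac{\exp S_\psi(X)}{\E^*\exp S_\psi}.
\]
Moving the point $x\in X$ within the core of a cell of type $Y$ does not change $T$. Given everything else, these points are independent. They are uniform under $Q$, and have density proportional to $\exp\psi(|x-y|)$ under $\PP^-$, where $y$ is the point of $Y$ in the cell. The values $\psi(|x-y|)$ are bounded, non-constant and identically distributed under each law. Their mean is strictly larger under $\PP^-$.

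Let $H$ be the event that there are at least $c_1n$ such cells, and that the average of these values exceeds the midpoint of the two means. Then $\PP^-(H)\to1$, and Hoeffding's inequality gives $Q(H)\le e^{-2cn}$ for some $c>0$. Hence $\PP^-(H,\ \mathcal L\le e^{cn})\le e^{-cn}$, and $\mathcal L>e^{cn}$ with probability tending to one.

Markov's inequality gives $\PP^*\{S_\psi\ge S_\psi(X)\}\le1/\mathcal L$. Jensen's inequality and integration by parts give
\[
n^{-1}\log\mathcal L\le\int\psi\de\widehat C\le\{\|\psi\|_\infty+\mathrm{TV}(\psi)\}\sup_r|\widehat C(r)|,
\]
where $\mathrm{TV}(\psi)$ is the total variation. Decreasing $c$ completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:info}}\label{pf:info}

In this and the next three subsections, $\PP$ is a null law satisfying Assumptions~\ref{as:model}--\ref{as:mix}. For the $i$th active block $\Lambda_i$, put $f_i=F_h^{\Lambda_i}-\mu_i(F_h^{\Lambda_i})$. Let $L^2V_{L,R}(h)$ be the expectation of $\mu_i(f_i^2)$ for a fixed tile, counted as zero if its block is inactive.

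\begin{lemma}\label{lem:lan}
The following hold for every $h$.
\begin{enumerate}
\item[(a)] As the square $\Lambda$ grows, $|\Lambda|^{-1}\E\var(F_h^\Lambda\mid Y,Z,X\setminus\Lambda)$ has a limit $V(h)$. Moreover $V(0,b)\le C\|b\|^2$.
\item[(b)] We have $V_{L,R}\le V$ and $\lim_L\lim_RV_{L,R}(h)=V(h)$. Also
\begin{equation}\label{eq:rem}
\E\Big\{\bar F_h(X)-n^{-1/2}\sum_if_i(\omega_i)\Big\}^2\to V(h)-(1-\varepsilon)V_{L,R}(h).
\end{equation}
\item[(c)] Under $\PP$, $\bar F_h(X)\Rightarrow N(0,V(h))$. If $h$ is admissible, then
\[
\log(\mathrm d\PP_{n,h}/\mathrm d\PP)=\bar F_h(X)-V(h)/2+o_P(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $F_h^\Lambda=\sum_uF_u$, where $F_u$ collects the terms belonging to points of $X\cap\Lambda$ in the unit lattice square $u$. A pair of such points shares its term equally. Given $(Y,Z)$, $F_u$ depends only on $X$ in the square of side three around $u$.

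Apply Assumption~\ref{as:mix} to the intersection of $\Lambda$ with the largest square around $u$ that avoids the corresponding square around $u'$. The $\phi$-mixing coefficient between $F_{u'}$ and $F_u$ is then exponentially small in $|u-u'|$. The inequality $|\cov(F,F')|\le2\phi^{1/2}\|F\|_2\|F'\|_2$ of \citet{ibragimov} gives
\begin{equation}\label{eq:cov}
|\cov(F_u,F_{u'})|\le Ce^{-c|u-u'|}\|F_u\|_2\|F_{u'}\|_2,
\end{equation}
where all moments are conditional on $(Y,Z,X\setminus\Lambda)$.

Since $X$ is dominated by a Poisson process with intensity $a$, the moments $\E F_u^2$ are bounded. Away from the boundary, $F_u$ does not depend on $\Lambda$. For fixed $u,u'$, the expected conditional covariance converges as $\Lambda\uparrow\mathbb R^2$, by reverse martingale convergence. Stationarity and \eqref{eq:cov} now give the limit, and $V(h)\le C\,\E F_u^2$ for an interior square $u$.

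For $h=(0,b)$, bound $F_u^2$ by the number of its terms times the sum of their squares. The Georgii--Nguyen--Zessin formula attaches a factor $e_l(r)$ to each term $b_l(r)^2$. The remaining factors have bounded expectation by Assumption~\ref{as:hom}. Hence $\E F_u^2\le C\|b\|^2$.

(b) Given $\F$, the $f_i(\omega_i)$ are independent and centred, and are independent of the remainder in \eqref{eq:rem}. So \eqref{eq:rem} follows from Pythagoras' theorem. The same argument with $\varepsilon=0$ gives $V_{L,R}\le V$. As $R\to\infty$, the indicator that a block is active increases to one. Hence $L^2V_{L,R}(h)$ tends to the expected conditional variance in (a) for a square of side $L-2$. Now let $L\to\infty$.

(c) Take $\varepsilon=0$. The $f_i$ are uniformly bounded, and $n^{-1}\sum_i\mu_i(f_i^2)\to V_{L,R}(h)$ by the ergodic theorem. Lindeberg's theorem applies given $\F$. By (b), the law of $\bar F_h(X)$ given $\env$ converges in probability to $N(0,V(h))$.

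It remains to show that $\E(e^{\bar F_h}\mid\env)\to e^{V(h)/2}$ in probability. For this it suffices that $\E(e^{2\bar F_h}\mid\env)=O_P(1)$. Its logarithm equals
\[
\int_0^2(2-\theta)\var_{n,\theta h}(\bar F_h\mid\env)\de\theta .
\]
The maxima of $N_Y$ and $N_Z$ over $W$ are $n^{o(1)}$ in probability. So, with probability tending to one, all these perturbed laws are dominated by a Poisson process with intensity $2a$. They also satisfy \eqref{eq:cov}, by Assumption~\ref{as:mix} for $2h$. The integral is therefore $O_P(1)$.
\end{proof}

To finish the proof of Proposition~\ref{prop:info}, condition on everything except the positions of the points of $X$ in cells of type $Y$. This fixes $F_{(0,b)}$, and each such cell contributes the same positive variance to $S_\psi$. These cells have positive density, so $V(\psi,b)$ is bounded below uniformly in $b$. \qed

\medskip
By Lemma~\ref{lem:lan}(a), the infimum defining $\sigma^2$ may be restricted to polynomials, or to step functions on the bins for some power of two.

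\subsection{One block update}\label{pf:update}

Work under $\PP^-$, given $\F$. Give a distance label $j$ the weight $w_j$ equal to the value of $e_l^-$ on its bin. Give $(*,1)$ the weight $\beta$, and blanks the weight one. Then $\mu_i^-$ has density proportional to $1\{|\omega|\le R\}\prod_jw_j^{\tau_j(\omega)}$. The labels of the cells are independent, with probabilities $p_j\propto v_jw_j$ within each type. Given its label, a core is uniform. Labels of weight zero never occur and are discarded.

Given the numbers of selected cells, the pool has probability proportional to $\prod_j(v_jw_j)^{\Pi_j}/\Pi_j!$. When we condition on $A=\Pi+\tau(\omega)$, the weights $w_j$ cancel and leave \eqref{eq:update}. So each update is a Gibbs sampling step, and is self-adjoint. Reversing a uniformly random order preserves its law, so step~2 is self-adjoint. Step~3 draws the cells from their conditional law given the pool. It follows that \emph{the sweep is reversible for $\PP^-$}. It preserves $\F$ and $\Pi+\sum_i\tau(\omega_i)$, and hence $T$. These facts use only Assumption~\ref{as:model}.

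With probability tending to one, $m_l\ge c\varepsilon n$ for every type, and we work on this event. A shortage of cells then has exponentially small probability. We ignore it by supplying fictitious cells if needed. The coordinates of $\Pi$ are now independent Poisson variables with means $\nu_j=m_lp_j$, where
\begin{equation}\label{eq:nu}
\nu_j\ge c_0\varepsilon nw_j/J\ \text{ for distance labels},\qquad\nu_j\ge c_0\varepsilon n\ \text{ for the others}.
\end{equation}
Here $c_0$ depends only on $\PP$. Write $\E_\nu$ and $\|\cdot\|_\nu$ for expectation and $L^2$ norm under this Poisson law.

The next lemma is the key estimate. Almost every coordinate of the pool is zero. Even so, its effect on an update is linear, up to an error much smaller than $n^{-1/2}$.

\begin{lemma}\label{lem:update}
Assume \eqref{eq:res}. Let $\omega\sim\mu=\mu_i^-$ be independent of $\Pi$, and let $A=\Pi+\tau(\omega)$. For bounded $f$ with $\mu(f)=0$, put
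\[
\ell_f(\Pi)=\sum_j\mu(f\tau_j)(\Pi_j-\nu_j)/\nu_j .
\]
Then $\|\ell_f\|_\nu\le Cn^{-1/2}$ and
\[
\E\big|\E\{f(\omega)\mid A\}-\ell_f(\Pi)\big|\le n^{-5/8+o(1)} .
\]
The bounds depend only on $\PP$, $\varepsilon$, $L$, $R$, $\|f\|_\infty$ and the sequence $J_n$.
\end{lemma}

\begin{proof}
\emph{Expansion.} For fixed $\omega$, the density of $\Pi+\tau(\omega)$ with respect to the law of $\Pi$ is $Q_\omega(A)=\prod_j(A_j)_{\tau_j(\omega)}\nu_j^{-\tau_j(\omega)}$. For bounded $g$, put $U_g=\int g(\omega)Q_\omega\,\mu(\mathrm d\omega)$. Then $A$ has density $U_1$, and $\E\{f(\omega)\mid A\}=U_f/U_1$.

For a sequence of labels $\mathbf j=(j_1,\ldots,j_k)$, let $N_{\mathbf j}(\omega)$ count the ordered ways to pick $k$ distinct items with these labels from those carried by $\omega$. It vanishes for $k>D=2(q+2)R^2$. A Poisson variable $\xi$ with mean $\nu$ satisfies
\[
\E\{(\xi)_s(\xi)_{s'}\}=\nu^{s+s'}\sum_k\frac{(s)_k(s')_k}{k!\,\nu^k}.
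\]
Apply this to each coordinate in $\E_\nu(Q_\omega Q_{\omega'})$, and integrate over $\omega$ and $\omega'$. We obtain
\begin{equation}\label{eq:chaos}
\|U_g\|_\nu^2=\sum_{k=0}^Dc_k(g),\qquad c_k(g)=\frac1{k!}\sum_{\mathbf j}\frac{\mu(gN_{\mathbf j})^2}{\nu_{j_1}\cdots\nu_{j_k}}.
\end{equation}
Here $c_0(g)=\mu(g)^2$, and $c_1(f)=\|\ell_f\|_\nu^2=\E_\nu(U_f\ell_f)$. Hence
\[
\|U_f-\ell_f\|_\nu^2=\sum_{k\ge2}c_k(f),\qquad\|U_1-1\|_\nu^2=\sum_{k\ge1}c_k(1).
\]

\emph{Geometry.} Suppose that $s$ of the labels in $\mathbf j$ are distance labels. We claim that
\begin{equation}\label{eq:geom}
\mu(N_{\mathbf j})\le Cw_{j_1}\cdots w_{j_k}J^{-\min(s,\,5/4)} .
\end{equation}
The normalising constant of $\mu$ is at least the Poisson probability $e^{-L^2}$ of an empty tile, and the weights are bounded. There are boundedly many ways to choose $s$ distinct pairs. So it is enough to bound the volume of the configurations in which $s$ given pairs have distances in given bins.

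One pair gives a factor $\pi/J$. If $s\ge2$, consider two of the pairs. If one contains a point of $\omega$ that the other does not, integrate over that point first to obtain $CJ^{-2}$. Otherwise the pairs are $\{x,z\}$ and $\{x,z'\}$, where $x\in\omega$, and $z,z'$ are fixed points at least $1/R$ apart. The function $|x-z|^2-|x-z'|^2$ is affine in $x$, with slope at least $2/R$, and is confined to an interval of length $2/J$. So $x$ lies in a strip of width $R/J$. Such a strip meets a circle of radius $r$ in an angle of at most $C(Jr)^{-1/2}$. With $y=r^2$, the area available to $x$ is at most
\[
CJ^{-1/2}\int_0^{1/J}y^{-1/4}\de y\le CJ^{-5/4}.
\]
This proves \eqref{eq:geom}.

\emph{Conclusion.} Since $\sum_{\mathbf j}N_{\mathbf j}\le D^k$, equations \eqref{eq:nu}--\eqref{eq:geom} give
\[
c_k(g)\le C\max_{\mathbf j}\frac{\mu(N_{\mathbf j})}{\nu_{j_1}\cdots\nu_{j_k}}\le Cn^{-k}J^{k-\min(k,\,5/4)} .
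\]
Thus $c_1(g)\le C/n$. For $2\le k\le D$ we get $c_k(g)\le C(J/n)^kJ^{-5/4}\le n^{-5/4+o(1)}$, by \eqref{eq:res}. Therefore
\[
\E\big|\E\{f(\omega)\mid A\}-\ell_f(A)\big|=\E_\nu|U_f-U_1\ell_f|
\le\|U_f-\ell_f\|_\nu+\|U_1-1\|_\nu\|\ell_f\|_\nu\le n^{-5/8+o(1)} .
\]
Finally, $|\ell_f(A)-\ell_f(\Pi)|\le D\max_j|\mu(f\tau_j)|/\nu_j\le C/n$.
\end{proof}

\subsection{One sweep}\label{pf:sweep}

Given $\varepsilon$, choose $h=(\psi,b)$ with $V(h)\le\sigma^2+\varepsilon^2$, where the $b_l$ are step functions on the bins for some fixed power of two. Then $F_{(0,b)}$ is a function of $T$ for large $n$. Next choose $L,R$ with $V(h)-V_{L,R}(h)\le\varepsilon^2$. Below, $C_0$ denotes constants that depend only on $\PP$ and $\psi$, and $d$ is the bounded Lipschitz distance between laws.

\begin{lemma}\label{lem:sweep}
Assume \eqref{eq:res}, and let $X'$ be the result of one sweep from $X$. Then
\[
\limsup_n\E^-d\big[\mathrm{Law}\{\bar F_h(X')\mid X,\env\},\ N(0,\sigma^2)\big]\le C_0\sqrt\varepsilon .
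\]
\end{lemma}

\begin{proof}
The argument for \eqref{eq:tv}, applied in an active block, gives $d_{\rm TV}(\mu_i,\mu_i^-)\le C/J$. We may therefore centre $f_i$ under $\mu_i^-$, which changes $\sum_if_i$ by $O(n/J)$. Write $\ell_i=\ell_{f_i}$.

Let $i_1,\ldots,i_N$ be the order of visits, $\Pi^{k}$ the pool just before the $k$th visit, and $\xi_k=f_{i_k}(\omega'_{i_k})$. Condition on $\F$. For each fixed order, every update preserves the product law of the blocks and the pool. Hence $\Pi^k$ has the Poisson law and is independent of the order. Given the order, it is also independent of $\omega_{i_k}$. So Lemma~\ref{lem:update} applies at every visit.

\emph{Step 1: the martingale part.} Let $\mathcal G_k$ be generated by the input, $\env$, the selected cells, the first $k-1$ visits and $i_k$. Lemma~\ref{lem:update}, applied to $f_i$ and to $f_i^2-\mu_i^-(f_i^2)$, shows that
\[
\E(\xi_k\mid\mathcal G_k)=\ell_{i_k}(\Pi^k)+o(n^{-1/2}),\qquad
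\var(\xi_k\mid\mathcal G_k)=\mu_{i_k}^-(f_{i_k}^2)+O(n^{-1/2}),
\]
where the errors are in $L^1$ and uniform in $k$. By the ergodic theorem, $n^{-1}\sum_k\var(\xi_k\mid\mathcal G_k)\to(1-\varepsilon)V_{L,R}(h)$ in probability. The $\xi_k$ are bounded. The martingale central limit theorem \citep[Corollary~3.1]{hall}, applied conditionally along subsequences, shows that the law of
\[
n^{-1/2}\sum_k\{\xi_k-\E(\xi_k\mid\mathcal G_k)\}
\]
given $(X,\env)$ converges in probability to $N(0,(1-\varepsilon)V_{L,R}(h))$.

\emph{Step 2: the drift.} Let $\bar\ell_k$ be the average of the functions $\ell_{i_k},\ldots,\ell_{i_N}$. Since $i_k$ is uniform among the unvisited blocks, the variables $(\ell_{i_k}-\bar\ell_k)(\Pi^k)$ are martingale differences. Their second moments are at most $C/n$, so their sum is $O(1)$ in $L^2$. The variance bound for sampling without replacement gives
\[
\E\|\bar\ell_k-\bar\ell_1\|_\nu^2\le\frac{C}{n(N-k+1)} .
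\]
As $\Pi^k$ is independent of the order, $\E|\bar\ell_k(\Pi^k)|\le\E\|\bar\ell_k\|_\nu$. Summing over $k$ yields
\begin{equation}\label{eq:drift}
\E\Big\{\Big|n^{-1/2}\sum_k\E(\xi_k\mid\mathcal G_k)\Big|\Bigm|\F\Big\}\le n^{-1/2}\Big\|\sum_i\ell_i\Big\|_\nu+o(1).
\end{equation}

\emph{Step 3: near orthogonality makes the drift small.} Let $h'=(0,b')$. Since $V(h+sh')\ge\sigma^2$ for all real $s$, we have $V[h,h']^2\le\varepsilon^2V(h')$. The form $V-V_{L,R}$ lies between $0$ and $V$, so the Cauchy--Schwarz inequality gives $(V-V_{L,R})[h,h']^2\le\varepsilon^2V(h')$. By Lemma~\ref{lem:lan}(a),
\begin{equation}\label{eq:grad}
|V_{L,R}[h,(0,b')]|\le C_0\varepsilon\|b'\|\qquad\text{for all }b'.
\end{equation}

The norms $\|\cdot\|$ and $\|\cdot\|_-$ are $L^2$ norms for measures $\varrho\ge\varrho^-$, whose difference has mass $O(1/J)$. The functional $b'\mapsto\cov_{\mu_i}(f_i,F^{\Lambda_i}_{(0,b')})$ has a density $g_i$ with respect to $\varrho$. Its analogue under $\mu_i^-$ has a density $g_i^-$ with respect to $\varrho^-$. Both are uniformly bounded, by the one-pair case of the argument for \eqref{eq:geom}.

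By the mean ergodic theorem in $L^2(\varrho)$, the average $n^{-1}\sum_ig_i$ converges in norm to the density of $b'\mapsto(1-\varepsilon)V_{L,R}[h,(0,b')]$. The measures $g_i\varrho$ and $g_i^-\varrho^-$ differ by $O(1/J)$ in total variation. As the densities are bounded, $\|g_i-g_i^-\|_-=O(J^{-1/2})$. With \eqref{eq:grad}, this gives
\begin{equation}\label{eq:gbar}
\Big\|n^{-1}\sum_ig_i^-\Big\|_-\le C_0\varepsilon+o_P(1).
\end{equation}

By duality,
\[
\Big\|\sum_i\ell_i\Big\|_\nu=\sup\Big\{\sum_i\mu_i^-\Big(f_i\sum_ju_j\tau_j\Big):\ \sum_j\nu_ju_j^2\le1\Big\}.
\]
A block carries a fixed number of labels of each type, and $f_i$ is centred. So we may subtract from each $u_j$ the value at the blank of the same type. This turns $\sum_ju_j\tau_j$ into $F^{\Lambda_i}_{(0,b')}$ for a step function $b'$, and \eqref{eq:nu} gives $\|b'\|_-^2\le C_0/(\varepsilon n)$. By \eqref{eq:gbar}, the right side of \eqref{eq:drift} is at most $C_0\sqrt\varepsilon+o_P(1)$.

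\emph{Step 4: the remainder.} Under $\PP^-$, the pairs $(X',\env)$ and $(X^0,\env)$ have the same law. By \eqref{eq:tv} and \eqref{eq:rem}, replacing $n^{-1/2}\sum_k\xi_k$ by $\bar F_h(X')$ changes the expected distance by at most $\{\varepsilon^2+\varepsilon V(h)\}^{1/2}+o(1)$. Finally, $|(1-\varepsilon)V_{L,R}(h)-\sigma^2|\le C_0\varepsilon$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:eff} and~\ref{thm:sweep}}\label{pf:eff}

\emph{Exchangeability.} Let $\mathcal H$ be generated by $(T,\env)$ for exact sampling, and by the hub and $\env$ for the sweep. Under $\PP^-$, the patterns $X^0,\ldots,X^B$ are independent and identically distributed given $\mathcal H$. For the sweep, this follows from reversibility. With \eqref{eq:tv}, this proves the first claim of Theorem~\ref{thm:sweep}.

\emph{The conditional limit.} In both cases
\begin{equation}\label{eq:cclt}
\limsup_n\E^-d\big[\mathrm{Law}\{\bar F_h(X^0)\mid\mathcal H\},\ N(0,\sigma^2)\big]\le C_0\sqrt\varepsilon .
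\end{equation}
For the sweep, this is Lemma~\ref{lem:sweep} applied to the hub. For exact sampling, recall that a sweep preserves both $T$ and $\PP^-$. Hence $X'$ has law $\PP^*$ given $(T,\env)$. This law is a mixture of the laws of $X'$ given $(X,\env)$, and \eqref{eq:cclt} follows by convexity of $d$.

\emph{Power.} Put $U=-\bar F_{(0,b)}(X)$, which is $\mathcal H$-measurable. Then
\[
\bar F_{(\psi,0)}(X)=U+\bar F_h(X^0),\qquad n^{-1/2}\{S_\psi(X)-S_\psi(X^k)\}=\bar F_h(X^0)-\bar F_h(X^k).
\]
By Lemma~\ref{lem:lan}(c), $U\Rightarrow N(0,V(0,b))$. The variance $V(0,b)\le2V(h)+2V(\psi,0)$ stays bounded as $\varepsilon\to0$, and $V[h,(0,b)]^2\le\varepsilon^2V(0,b)$. Hence $V(0,b)\to\sigma_0^2:=V(\psi,0)-\sigma^2$. By \eqref{eq:cclt} and conditional independence, under $\PP$,
\[
\big(U,\bar F_h(X^0),\ldots,\bar F_h(X^B)\big)\Rightarrow(\sigma_0G,\sigma G_0,\ldots,\sigma G_B)
\]
as $n\to\infty$ and then $\varepsilon\to0$. Here $G$ is a further independent standard normal variable.

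By Lemma~\ref{lem:lan}(c), the likelihood ratio of $\PP_{n,(t\psi,0)}$ converges jointly to
\[
\exp\{t\sigma_0G+t\sigma G_0-t^2(\sigma_0^2+\sigma^2)/2\}.
\]
The likelihood ratios do not depend on $\varepsilon$, and are uniformly integrable because this limit has mean one. So Le Cam's third lemma applies. It shifts $G_0$ by $t\sigma$ and leaves $G_1,\ldots,G_B$ unchanged. This proves the power statement in Theorem~\ref{thm:sweep}. For exact sampling, the differences $S_\psi(X)-S_\psi(X^k)$ do not depend on $\varepsilon$, so we obtain the joint limit in Theorem~\ref{thm:eff}(a).

For the other limit in (a), write $n^{-1/2}\{S_\psi(X)-\E^*S_\psi\}=\bar F_h(X^0)-\E^*\bar F_h$. By \eqref{eq:tv}, $\E^-\{1(\delta\le1/2)\,\E^*\bar F_h^2\}\le2V(h)+o(1)$. Truncation and \eqref{eq:cclt} then show that $\E^*\bar F_h\to0$ in probability in the same iterated limit.

\emph{The upper bound.} Now let $b$ be any polynomial direction. Let $h_0$ be the direction whose component $b_0$ equals $-1$ and whose other components vanish. Take a subsequence along which the power of the tests $\varphi_n$ tends to its upper limit. By Lemma~\ref{lem:lan}(c) and tightness, along a further subsequence $\varphi_n$ converges jointly with $\bar F_h(X)$, for $h$ in the span of $(\psi,0)$, $(0,b)$ and $h_0$. Call the limits $\varphi$ and $\xi_h$. Then $\xi$ is linear in $h$ and Gaussian with variance $V$. For admissible $h$, the rejection probability under $\PP_{n,h}$ tends to
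\[
p(h)=\E[\varphi\exp\{\xi_h-V(h)/2\}].
\]
The function $s\mapsto p\{(0,-tb)+sh_0\}$ is real analytic. It equals $\alpha$ for large $s$, where the direction is admissible. Hence $p(0,-tb)=\alpha$. If $\sup e_0<1$, then $(0,-tb)$ is itself admissible, and the weaker hypothesis gives $p(0,-tb)\le\alpha$. The Neyman--Pearson lemma for Gaussian shifts now gives
\[
p(t\psi,0)\le\Phi\{tV(\psi,b)^{1/2}-z_\alpha\}.
\]
Taking the infimum over $b$ proves Theorem~\ref{thm:eff}(b).

\emph{Running time.} Draw from \eqref{eq:update} by rejection, proposing from the Poisson process restricted to at most $R$ points. Under $\PP^-$ the pool is Poisson at each visit. A union bound shows that, with probability tending to one, all distance counts stay below $\log n$ and all other counts stay between $cn$ and $Cn$. The weight in \eqref{eq:update} is then at most $(CJn^{-1}\log n)^D=n^{o(1)}$ times the weight of the empty pattern. A bound of this order can be computed from the counts. The empty pattern is proposed with probability at least $e^{-L^2}$, so each update takes $n^{o(1)}$ trials on average. The other steps take $n^{1+o(1)}$ operations. The conclusion passes to $\PP$ by \eqref{eq:tv}, and to $\PP_{n,(t\psi,0)}$ by contiguity. \qed

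\subsection{Proof of Theorem~\ref{thm:sharp}}\label{pf:sharp}

Assumptions~\ref{as:model}--\ref{as:mix} hold, by Proposition~\ref{prop:dob}. Let $g(x)$ be the number of points of $Y$ within distance one of $x$, minus $\pi$. The statistic $\sum_{x\in X^0}g(x)$ has the form $F_{(\psi,b)}$. It is $V$-orthogonal to every $F_{(0,b')}$, because $g$ is centred and independent of $(X,Z)$. So $\sigma^2=\E g(0)^2=\pi$.

Fix an integer $k$ with $k\gamma/2>3+2\gamma$. Let $\mathcal C$ be the set of $x\in W$ with at least $k$ points of $Z$ within distance one, and let $p=\PP(x\in\mathcal C)>0$. We shall recover $X\cap\mathcal C$ approximately from $(T,\env)$. The bins are nested, so for this purpose we may merge them and assume that $n^{1+\gamma}\le J<2n^{1+\gamma}$.

Call $x\in\mathcal C$ a \emph{candidate} if each of its distances of at most one to $Z$ lies in a bin occupied by $D_1(X)$. Every point of $X\cap\mathcal C$ is a candidate. We claim that, with probability tending to one, every candidate is within $2/n$ of $X^0$.

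If not, there is a point $x_0\in J^{-1}\mathbb Z^2$, within $1/J$ of $W$ and further than $1/n$ from $X^0$, with the following property. There are distinct $z_1,\ldots,z_k\in Z$ within distance two of $x_0$ such that, for each $i$,
\begin{equation}\label{eq:ghost}
\big||x_0-z_i|^2-|x'-z'|^2\big|\le5/J\quad\text{for some }x'\in X^0,\ z'\in Z\text{ with }|x'-z'|\le1 .
\end{equation}
With probability tending to one, each disc of radius three holds at most $\log n$ points of $X^0$, and $D_1(X)$ has at most $10n$ entries. Restrict to this event and condition on $X$. By the Mecke formula, we may treat the $z_i$ as independent uniform points in the disc, added to an independent copy of $Z$. That copy also has at most $10n$ close pairs with $X^0$. There are three ways to satisfy \eqref{eq:ghost}.
\begin{itemize}
\item If $z'$ belongs to the copy, then $z_i$ lies in a union of annuli of total area at most $Cn/J$.
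\item If $z'=z_i$, then $z_i$ lies in one of at most $\log n$ strips of width at most $5n/J$.
\item If $z'=z_{i'}$ with $i'\ne i$, then, given $z_{i'}$, the point $z_i$ lies in a set of area at most $C(\log n)/J$.
\end{itemize}
In the third case draw an arrow from $i$ to $i'$. Drop one constraint from each cycle of arrows. At least $k/2$ constraints remain, and they can be integrated one at a time, starting from indices with no incoming arrow. Summing over the cases and over $x_0$ bounds the probability by
\[
C_k\,nJ^2(n\log n/J)^{k/2}\to0 .
\]
This proves the claim.

With probability tending to one, the points of $X^0$ are at least $10/n$ apart. A maximal $5/n$-separated set of candidates then has exactly one point within $2/n$ of each point of $X\cap\mathcal C$. Any extra point, and any error in the value of $g$, comes from a point of $X^0$ within $2/n$ of a unit circle centred on $Y\cup Z$. The expected number of such points is $O(1)$, and $\sup_W|g|=O_P(\log n)$. So $(T,\env)$ determines $\sum_{x\in X\cap\mathcal C}g(x)$ up to $o_P(\sqrt n)$.

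Integrate the functions $\pi$, $g1_{\mathcal C}$ and $g1_{W\setminus\mathcal C}$ against the compensated Poisson process $X$ on $W$, and divide by $\sqrt n$. Call the results $H_0,H_1,H_2$. Their sum is $\bar F_{(\psi,0)}(X)$. By the ergodic theorem and Lindeberg's theorem they converge to independent normal variables, the last with variance $(1-p)\pi$. Up to $o_P(1)$, both $H_0$ and $H_1$ are functions of $(T,\env)$. So any subsequential limit of $\varphi_n$ has level at most $\alpha$ given the limits of $H_0$ and $H_1$. Lemma~\ref{lem:lan}(c) and the conditional Neyman--Pearson lemma bound the limiting power by
\[
\Phi\{t\sqrt{(1-p)\pi}-z_\alpha\}<\Phi(t\sqrt\pi-z_\alpha). \tag*{\qed}
\]

\subsection{Proof of Proposition~\ref{prop:dob}}\label{pf:dob}

We use the standard coupling of birth-and-death processes. For each of the two boundary conditions, run the process in $\Lambda$ whose birth rate is the Papangelou intensity and whose death rate is one. Drive both, in equilibrium, by the same Poisson noise. Let $u$ be the intensity of the points that belong to only one of them. It equals the mean absolute difference of the birth rates, so $u\le\zeta$. If the boundary conditions agree within distance one of $x$, then
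\[
u(x)\le\zeta(x)\int_\Lambda\{1-e_0(|x-x'|)\}u(x')\de x'.
\]
By induction, for $\rho\ge1$ the total variation distance in Assumption~\ref{as:mix} is at most $\kappa^{\lfloor\rho\rfloor}\int_{\Delta\cap\Lambda}\zeta$.

If $e_0$ is not almost everywhere one, integrating the hypothesis over $x$ near $\Delta$ bounds $\int_\Delta\zeta$ by a constant. Otherwise we may take $\kappa=0$. This proves the assertion for $\PP$.

By Assumption~\ref{as:hom}, the maxima of $\zeta$, $N_Y$ and $N_Z$ over $W$ are $n^{o(1)}$ in probability. Under $\PP_{n,\theta h}$ the activity in $W$ therefore changes by a factor $1+o(1)$, and $\kappa$ may be replaced by $\{1+o(1)\}\kappa+n^{-1/2+o(1)}$. The same bound applies. When $e_0=1$, one factor $n^{-1/2+o(1)}$ absorbs the integral of $\zeta$. \qed

\end{document}
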